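\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,slashed}
\numberwithin{equation}{section}
\newcommand{\nin}{\noindent}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cD}{{\cal D}}
\newcommand{\pa}{{\sf a}}
\newcommand{\pr}{{\sf r}}
\newenvironment{pf}[1][Proof]{\par---\par\nin\footnotesize{\sf #1}: }{\par---\par}

\title{\sf Ladder operators for any spin on S$^d$ and dS$_d$,\\ their algebra and conformal-like symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give one formula for the first-order mass ladder operators of tensors and tensor-spinors of any Young symmetry on S$^d$ and dS$_d$. For bosons we determine their algebra: at every mass, the product of a raising and a lowering operator is an explicit factorized polynomial in the matrix of Killing generators. At $\Delta=\frac d2-1$ the ladders become conformal-like symmetries. For symmetric tensors, including the partially massless graviton on dS$_4$, these close on a cubic algebra. For diagrams with at most $\frac d2-1$ rows, the Lie algebra they generate is infinite-dimensional, except for the conformal scalar and the $(\frac d2-1)$-form gauge field. For massive fields we show that they extend to off-shell symmetries of the action.
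\end{abstract}

\section{Introduction}

Free fields on S$^d$ and dS$_d$ realize representations of SO$(d+1)$ and SO$(d,1)$ labelled by a Young diagram $Y$ and a scale dimension $\Delta$ (see \cite{Hig,BBB}). Letsios, Semp\'e and Silva \cite{LSS} used closed conformal Killing vectors (CCKVs) to build operators that shift $\Delta$ by one unit for spins $0,1,2$. At $\Delta=\frac d2-1$ one of these operators preserves the field equation. They left open the algebra of the ladders and the realization of this conformal-like symmetry in the action. The first question has a longer history for maximal depth partially massless fields on dS$_4$. These have symmetries generated by conformal Killing vectors \cite{DW} but are not $so(4,2)$ invariant \cite{BBG}. Letsios \cite{Let} found higher-derivative operators in the commutators and left the closure undecided. In this work we construct the ladders for every $Y$, compute their algebra for all bosons, settle the closure problem, and answer the Lagrangian question for massive bosons.

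Mass ladders for scalars go back to \cite{CHK,Muck}, and Cruz, Semp\'e and Silva recently treated spins $\frac12$ and $\frac32$ \cite{CSS}. Following \cite{KKS}, Costa and Hansen \cite{CH} obtained embedding space weight-shifting operators for bosonic diagrams with one or two rows, so the existence of ladders in those cases is known. Their operators are related to the cell operators of higher-spin theory \cite{BIS}. Two older ideas also enter our work: the use of conformal vector fields to generate spectra on spheres \cite{BOO}, and the treatment of shift operators as eigenvectors of the matrix of generators \cite{BG}.

Sections 2 and 3 collect the identities we need for Young diagrams and for (conformal) Killing vectors. The ladders are built in section 4 and their algebra is derived in section 5. Section 6 deals with conformal-like symmetries, and section 7 contains our conclusions. Two appendices give a commutator computation and a family of de Sitter modes.

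\section{Tensor fields of arbitrary symmetry type}

\subsection{Young diagrams and transpositions}

Let $Y$ be a Young diagram with $n$ boxes. A tensor $\Phi_{\mu_1\dots\mu_n}$ has \emph{type} $Y$ if it lies in the $Y$-isotypic component for permutations of its indices. Our ladders commute with permutations, so they also preserve any particular Young symmetrization.

The \emph{content} $\kappa$ of a box is its column number minus its row number. We define
\be
\pa(z):=\prod_{\text{addable boxes}}(z+\kappa),\qquad
\pr(z):=\prod_{\text{removable boxes}}(z+\kappa).
\ee
There is always one more addable box than there are removable ones.

Let $P_{kl}$ exchange the index slots $k$ and $l$. An extra index, usually that of a derivative, is placed in slot $0$. For $k=1,\dots,n$ we set
$$T_k:=\sum_{1\le l\le n,\ l\ne k}P_{kl},\qquad T_0:=\sum_{l=1}^nP_{0l}.$$
These are Jucys--Murphy elements. On the part $Y-\square$ of the $S_n$ irrep $Y$, the element $T_n$ acts as the content of $\square$ \cite{OV}. Hence, when slots $1,\dots,n$ have type $Y$,
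\be
\pr(-T_k)=0,\qquad \pa(-T_0)=0. \label{JM}
\ee
We introduce two polynomials in $z$,
\be
\rho_k(z):=\frac{\pr(z)-\pr(-T_k)}{z+T_k},\qquad U(z):=\pr(z)-\sum_kP_{0k}\,\rho_k(z).
\ee
They obey
\begin{gather}
(z+T_k)\rho_k=\pr(z),\qquad P_{kl}\rho_k=\rho_lP_{kl},\label{rho}\\
(z+T_0)U(z)=z\,\pr(z)-\sum_k\rho_k=\pa(z).\label{ker}
\end{gather}
The last equality is a form of Kerov's formula \cite{Ker}.

\begin{pf}
\eqref{rho} is immediate. The first equality in \eqref{ker} follows from $T_0P_{0k}=1+P_{0k}T_k$. The middle expression commutes with $S_n$, so on type $Y$ it is a scalar monic polynomial of the same degree as $\pa$. On the $Y$-isotypic part of the regular representation of $S_{n+1}$, the operator $z+T_0$ is singular at each root of $\pa$. The two polynomials therefore have the same roots.
\end{pf}

\subsection{Field equations}

We take $d\ge3$ and unit curvature radius. The Ricci identity is $[\nabla_\mu,\nabla_\nu]=S_{\mu\nu}$, where
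$$(S_{\mu\nu}\Phi)_{\mu_1\dots\mu_n}=\sum_k\big(g_{\mu\mu_k}\Phi_{\dots\nu\dots}-g_{\nu\mu_k}\Phi_{\dots\mu\dots}\big).$$
For a tensor that is transverse and traceless (TT) in all slots, it gives
\be
\nabla^\nu\nabla_{\mu_k}\Phi_{\mu_1\dots\nu\dots\mu_n}=\big((d-1+T_k)\Phi\big)_{\mu_1\dots\mu_n}. \label{ric}
\ee
We write $\Delta^s:=d-1-\Delta$ and $W_z:=\nabla^2-n-z(d-1-z)$, and define
\be
\text{\sf Solution space}:\quad E_\Delta:=\{\Phi\ \text{TT of type }Y:\ W_\Delta\Phi=0\}=E_{\Delta^s}.
\ee
For spins $0,1,2$ these are the equations studied in \cite{LSS}. Unless stated otherwise, our statements are local and hold for any signature and any complex $\Delta$.

\vspace{2mm}
\nin{\sf Comment on natural operators}: we call a linear differential operator \emph{natural} if it is built from $g$, $\nabla$, contractions and permutations. On a TT field, the Ricci identity lets us eliminate every contracted derivative in favour of powers of $\nabla^2$. Counting free indices, an output of rank less than $n$ then vanishes. An output of rank $n$ is a combination of permutations of $(\nabla^2)^j\Phi$, and one of rank $n+1$ is a combination of permutations of $\nabla(\nabla^2)^j\Phi$.

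\section{Killing and Conformal Killing Vector identities}

Let $X^A$ be the $d+1$ embedding coordinates, with $X^AX_A=1$.

\vspace{2mm}
\nin{\sf Closed CKVs}: a basis is $c_A=-\nabla X_A$, with scale factors $\sigma_A=X_A$. We have
$$\nabla_\mu c_\nu=\sigma g_{\mu\nu},\qquad\nabla_\mu\sigma=-c_\mu,\qquad \sigma^Ac_A=0,\qquad c^A_\mu c_{A\nu}=g_{\mu\nu}.$$
We denote by $\iota_k$ the contraction of slot $k$ with $c$. If $\Phi$ is TT, so is $\iota_k\Phi$, and $\nabla^2\iota_k\Phi=\iota_k(\nabla^2-1)\Phi$.

\vspace{2mm}
\nin{\sf Killing generators}: the Lie derivative along $X_A\nabla X_B-X_B\nabla X_A$ is
\be
J_{AB}=(\sigma_Bc_A-\sigma_Ac_B)\cdot\nabla+c_A^\mu c_B^\nu S_{\mu\nu}. \label{J}
\ee
On traceless tensors of type $Y$, the Casimir ${\cal C}=\frac12J_{AB}J^{AB}=\nabla^2+\frac12S_{\mu\nu}S^{\mu\nu}$ differs from $\nabla^2$ by a constant. Any covariant operator $V_A$ linear in $(c_A,\sigma_A)$ satisfies $[J_{AB},V_C]=\eta_{BC}V_A-\eta_{AC}V_B$. It follows that
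\be
V^BJ_{BA}=d\,V_A-J_{AB}V^B,\qquad [{\cal C},V_A]=d\,V_A-2J_{AB}V^B. \label{vec}
\ee

\nin{\sf The matrix $J$}: on multiplets of fields $\Psi_A$ we set $(J\Psi)_A:=J_{AB}\Psi^B$. Polynomials in $J$ are understood as matrix polynomials. Each multiplet decomposes uniquely as
$$\Psi_A=\sigma_A\,\phi+c_A^\mu\,\psi_\mu,$$
and we write $\phi[\Psi],\psi[\Psi]$ for its components. Differentiating,
\be
\nabla_\mu\Psi_A=\sigma_A(\nabla_\mu\phi+\psi_\mu)+c_A^\nu(\nabla_\mu\psi_\nu-g_{\mu\nu}\phi). \label{dPsi}
\ee
Inserting this in \eqref{J} gives
\be
\phi[J\Psi]=d\,\phi-\nabla^\mu\psi_\mu,\qquad
\psi_\mu[J\Psi]=\nabla_\mu\phi+\psi_\mu+S_{\mu\nu}\psi^\nu. \label{block}
\ee
If $\psi$ is traceless in all its $n+1$ slots, the last term equals $-T_0\psi$.

\section{Ladder operators for arbitrary spin}

\subsection{Bosons}

For a tensor of type $Y$ we define
\be
\boxed{D_c(z)\Phi:=\pr(z)\,(c\cdot\nabla+z\sigma)\Phi-\sum_{k=1}^n\nabla_{\mu_k}\chi_k,\qquad \chi_k:=\iota_k\,\rho_k(z)\Phi.} \label{D}
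\ee
The derivative in the $k$-th term supplies the index removed by $\iota_k$. We write $D_A(z)$ when $c=c_A$. On $E_\Delta$ we set $\cD:=D(\Delta)$ and $\cD^s:=D(\Delta^s)$. Then, for every $Y$ and $\Delta$,
\be
\text{\sf Ladder property}:\quad \cD:E_\Delta\to E_{\Delta+1},\qquad \cD^s:E_\Delta\to E_{\Delta-1}. \label{lad}
\ee

\nin{\sf Uniqueness}: suppose $\pa(\Delta)\ne0$. Let $\Phi\mapsto\sigma\phi+c^\mu\psi_\mu$, with $\phi,\psi$ natural in $\Phi$ and of any order, preserve a given Young symmetrization and map $E_\Delta$ to $E_{\Delta+1}$ for all $c$. Then it is a multiple of $\cD$ on $E_\Delta$.

\begin{pf}[Details and proofs]
let $\Phi$ be TT, with no wave equation imposed. The $\chi_k$ are TT, so $D_c(z)\Phi$ is traceless.

Take the divergence in slot $l$. By \eqref{ric}, the first term of \eqref{D} gives $\pr(z)\,\iota_l(d-1+T_l-z)\Phi$. The term $k=l$ of the sum gives $\iota_l\rho_l(\nabla^2-1)\Phi$. For $k\ne l$ we apply \eqref{ric} to $\chi_k$. Since $T_l-P_{kl}$ commutes with $\rho_k$, the result is
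$$\iota_lP_{kl}(d-1+T_l-P_{kl})\rho_k\Phi=\iota_l\rho_l\big(P_{kl}(d-1+T_l)-1\big)\Phi.$$
Using \eqref{rho}, the total divergence is
\be
\iota_l\rho_l\big[(z+T_l)(d-1+T_l-z)-\nabla^2+1-T_l(d-1+T_l)+n-1\big]\Phi=-\iota_l\rho_lW_z\Phi. \label{div}
\ee

Next, by \eqref{ker} the multiplet $\Psi_A=D_A(z)\Phi$ has components
\be
\phi=\pa(z)\Phi,\qquad\psi=U(z)\nabla\Phi. \label{comp}
\ee
Here $\psi$ is traceless and $\nabla\phi=(z+T_0)\psi$, so \eqref{block} gives $\psi[J\Psi]=(z+1)\psi$. From \eqref{ric} and \eqref{ker},
$$\nabla^\mu\psi_\mu=\pr(z)\nabla^2\Phi-\sum_k(d-1+T_k)\rho_k\Phi=\pr(z)W_z\Phi+(d-1-z)\pa(z)\Phi.$$
We have obtained, for all $z$ and all TT fields,
\be
J_{AB}D^B(z)\Phi=(z+1)D_A(z)\Phi-\pr(z)\,\sigma_AW_z\Phi. \label{eig}
\ee
For $z=\Delta$ and $\Phi\in E_\Delta$, \eqref{div} shows that $\cD\Phi$ is transverse. Equations \eqref{eig} and \eqref{vec} give $[\nabla^2,\cD]\Phi=(d-2-2\Delta)\cD\Phi$, which is the shift $\Delta\to\Delta+1$. Exchanging $\Delta$ and $\Delta^s$ proves the claim for $\cD^s$.

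For uniqueness, the comment in section 2 shows that $\phi=t\Phi$ for a constant $t$, and that $\psi$ is traceless. By \eqref{vec}, the required shift forces $J\Psi=(\Delta+1)\Psi$. Then \eqref{block} reads $(\Delta+T_0)\psi=t\nabla\Phi$, which determines $\psi$ when $\pa(\Delta)\ne0$.
\end{pf}

\nin{\sf Examples}: for a rectangular diagram with $h$ rows of length $s$ we have
$$\pa=(z+s)(z-h),\qquad\pr=z+s-h,\qquad\rho_k=1.$$
For $h=1$ and $s=1,2$, division by $\pr(z)$ gives the operators of \cite{LSS}. Our normalization has no poles in $\Delta$.

\subsection{Building the UIRs on the sphere}

Let $Y$ have at most $(d-1)/2$ rows, the first of length $Y_1$. The TT harmonics on S$^d$ have $\Delta=-k$ with $k=Y_1,Y_1+1,\dots$, and carry the unitary irreducible representations (UIRs) with diagram $(k,Y)$. They satisfy
\be
\sum_A\|D_A(z)\Phi\|^2=(2z-d+1)\,\pa(z)\,\pr(z)\,\|\Phi\|^2,\qquad z=\Delta,\ \Delta^s. \label{norm}
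\ee
The coefficient vanishes only for $z=-Y_1$. So $\cD$ annihilates exactly the lowest level, which generalizes Killing vectors and tensors. Moreover, repeated action of the $\cD^s_A$ on that level spans every higher level.

\begin{pf}
take $\Phi\in E_z$ and $\Phi'\in E_{z+1}$. The gradients in \eqref{D} are orthogonal to $\Phi'$, and $2c\cdot\nabla=-[\nabla^2,\sigma]-d\,\sigma$. Hence
$$\langle\Phi',D_A(z)\Phi\rangle=(2z-d+1)\pr(z)\langle\Phi',\sigma_A\Phi\rangle.$$
Setting $\Phi'=D_A(z)\Phi$ and using $\sigma^AD_A(z)=\pa(z)$ gives \eqref{norm}. The same relation shows that a harmonic of level $k+1$ orthogonal to all $\cD_A^sE_{-k}$ is annihilated by all $\cD_A$. By \eqref{norm} it vanishes.
\end{pf}

\subsection{Fermions}

Let $\Phi$ be a $\gamma$-traceless tensor-spinor of type $Y$ with
$$\slashed\nabla\Phi=m\Phi,\qquad m=i\big(\tfrac{d-1}2-\Delta\big).$$
Such a field is automatically transverse. Replace $\nabla_\mu$ in \eqref{D} by $\nabla^\beta_\mu:=\nabla_\mu+\beta\gamma_\mu$. The resulting field is $\gamma$-traceless, with Dirac eigenvalue $m+2\beta$, in each of the following cases:
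\be
(z,\beta)=\left\{\begin{array}{ll}
(\Delta+\frac12,\,-\frac i2),&\Delta\to\Delta+1,\\[1mm]
(\Delta^s+\frac12,\,+\frac i2),&\Delta\to\Delta-1,\\[1mm]
(\frac{d-1}2,\,-m),&m\to-m.
\end{array}\right. \label{fer}
\ee
For $n=0,1$ these are, up to normalization, the three operators of \cite{CSS}.

\begin{pf}
all three pairs satisfy
\be
m+\beta d=2\beta z,\qquad \tfrac{d-1}2-2\beta(m+\beta)=z. \label{fc}
\ee
Each $\chi_k$ is $\gamma$-traceless with eigenvalue $m$. The $\gamma$-trace of the new field in slot $l$ is
$$\iota_l\big[2\beta\,\pr(z)-(m+\beta d)\rho_l-2\beta\rho_lT_l\big]\Phi=(2\beta z-m-\beta d)\chi_l=0.$$
On tensor-spinors $[\nabla_\mu,\nabla_\nu]=S_{\mu\nu}+\frac12\gamma_{\mu\nu}$. With the second condition in \eqref{fc}, any $\gamma$-traceless $\Theta$ of eigenvalue $m$ therefore obeys
$$(\slashed\nabla-m-2\beta)\nabla^\beta_\nu\Theta=z\gamma_\nu\Theta+\sum_l\gamma_{\mu_l}\Theta_{\dots\nu\dots}.$$
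We apply this to $\Phi$ and to the $\chi_k$, and use the first condition:
\begin{align*}
(\slashed\nabla-m-2\beta)(c\cdot\nabla^\beta+z\sigma)\Phi&=\sum_l\gamma_{\mu_l}\iota_l\Phi,\\
(\slashed\nabla-m-2\beta)\sum_k\nabla^\beta_{\mu_k}\chi_k&=\sum_l\gamma_{\mu_l}\iota_l\rho_l(z+T_l)\Phi=\pr(z)\sum_l\gamma_{\mu_l}\iota_l\Phi.
\end{align*}
The two contributions cancel in \eqref{D}.
\end{pf}

\section{The algebra of ladder operators}

We return to bosons. In a product, each ladder is evaluated at the scale dimension of the field on which it acts. Define
$$q(x):=\pa(x-1)\,\pr(d-1-x).$$
Our main result is that, on $E_\Delta$ and for every $Y$ and $\Delta$,
\be
\boxed{\cD_A\cD^s_B=-\big[(J-\Delta^s)\,q(J)\big]_{AB},\qquad \cD^s_A\cD_B=-\big[(J-\Delta)\,q(J)\big]_{AB}.} \label{prod}
\ee
Ladders of the same kind obey
\be
[\cD_A,\cD_B]=[\cD^s_A,\cD^s_B]=0,\qquad \cD^A\cD_A=\cD^{sA}\cD^s_A=0. \label{same}
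\ee
Consequently, any product of ladders and isometries reduces to a sum of terms, each a polynomial in the $J_{AB}$ times a symmetric traceless string of ladders of one kind.

\begin{pf}[Details and proofs]
by the symmetry $\Delta\leftrightarrow\Delta^s$, it suffices to prove one relation of each pair. Let $\Psi$ be any multiplet with $\Psi_A\in E_\Delta$; this property is preserved by $J$. Set
$$\bar J:=d-1-J,\qquad L(z)\Psi:=D^B(z)\Psi_B,\qquad p(z):=\pr(z)(z-\Delta)(z-\Delta^s).$$

\nin i. {\sf The contracted ladder.} On $E_\Delta$ we have $W_z=(z-\Delta)(z-\Delta^s)$. Equation \eqref{eig} and the first identity in \eqref{vec} then give, for all $z$,
$$L(z)(z-\bar J)\Psi=p(z)\,\phi[\Psi].$$
Both sides are operator-valued polynomials in $z$. Dividing on the right by $z-\bar J$, and comparing remainders and quotients, we find
$$\phi[p(\bar J)\Psi]=0,\qquad L(z)\Psi=\phi\Big[\frac{p(z)-p(\bar J)}{z-\bar J}\Psi\Big].$$
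In terms of $\Xi:=(J-\Delta^s)\pr(\bar J)\Psi$, these imply
\be
\phi[J^j\Xi]=\Delta^j\phi[\Xi]\quad(j\ge0),\qquad \phi[\Xi]=-L(\Delta^s)\Psi. \label{Xi}
\ee

\nin ii. {\sf Traces.} Let ${\rm tr}_k$ contract slots $0$ and $k$. Since $\Psi_A$ is transverse, \eqref{dPsi} gives ${\rm tr}_k(\nabla\phi+\psi)=0$. Since $\Psi_A$ is traceless, ${\rm tr}_k(S_{\mu\nu}\psi^\nu)={\rm tr}_k(d-1+T_k)\psi$. By \eqref{block},
$${\rm tr}_k\,\psi[\bar J\Psi]={\rm tr}_k\,\psi[-T_k\Psi].$$
Now $T_k$ commutes with $J$ and $\pr(-T_k)=0$. Hence $\psi[\pr(\bar J)\Psi]$ is traceless, and so is every $\psi[J^j\Xi]$.

\nin iii. {\sf Opposite ladders.} Put $y=\Delta-1$. By steps i and ii, $J-1$ acts on the multiplets $J^j\Xi$ as $(\phi,\psi)\mapsto(y\phi,\nabla\phi-T_0\psi)$. If $(\phi,\psi)$ are the components of $\Xi$, those of $\pa(J-1)\Xi$ are therefore
$$\Big(\pa(y)\phi,\ \ \frac{\pa(y)-\pa(-T_0)}{y+T_0}\nabla\phi+\pa(-T_0)\psi\Big)=\big(\pa(y)\phi,\ U(y)\nabla\phi\big).$$
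The equality follows from \eqref{JM} and \eqref{ker}, which identify the quotient with $U(y)$ as a polynomial in $y$. By \eqref{comp}, this multiplet is $D_A(\Delta-1)\phi[\Xi]$. Together with \eqref{Xi}, this proves \eqref{prod}.

\nin iv. {\sf Equal ladders.} The shadow of \eqref{Xi} shows that $L(\Delta)\Psi=0$ whenever $J\Psi=\Delta\Psi$. Applying this at level $\Delta+1$ to $\Psi_A=\cD_A\Phi$ gives $\cD^A\cD_A=0$.

We prove commutativity for any $\Phi$ of type $Y$ and generic $z$. It then holds for all $z$, being a polynomial identity. By \eqref{comp}, $D_c(z)\Phi=\pa(z)(\sigma\Phi+c\cdot v)$ with $v=(z+T_0)^{-1}\nabla\Phi$. Introduce two extra slots $a,b$, with $T_a,T_b$ defined like $T_0$. Then
$$\frac{D_c(z+1)D_{c'}(z)\Phi}{\pa(z+1)\pa(z)}=\sigma\sigma'\Phi+\sigma\,c'\cdot v+\sigma'c\cdot v+c^ac'^b(O^{-1}H)_{ab},$$
where
$$O=(z+T_b)(z+1+T_a),\qquad H_{ab}=\nabla_a\nabla_b\Phi-(z+T_b)(g_{ab}\Phi).$$
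The Ricci identity says that $H$ is symmetric in $a,b$. The relation $[T_b,T_a]=(T_a-T_b)P_{ab}$ shows that $O$, and hence $O^{-1}$, preserves this symmetry. The product is thus symmetric in $c,c'$.
\end{pf}

\nin{\sf Comment on characteristic identities}: on the sphere, Schur's lemma suggests that $\cD_A\cD_B^s$ should be proportional to a Bracken--Green projector \cite{BG}. Equation \eqref{prod} fixes the normalization and holds on all local solutions. It remains valid when characteristic roots coincide and at gauge points, as the next section requires.

\section{Conformal-like symmetries}

From now on $\Delta=\frac d2-1$, so that $E_{\Delta+1}=E_\Delta$. The operator
$$\delta_c:=D_c(\tfrac d2-1)$$
is then a symmetry of the field equations for every $Y$. We abbreviate $C:=c\cdot\nabla+\Delta\sigma$.

\subsection{Polynomial closure}

Since $(\Delta+1)^s=\Delta$, the product $\delta_A\delta_B$ equals $\cD^s_A\cD_B$. Therefore
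\be
\text{\sf Closure}:\quad\delta_A\delta_B=-\big[(J-\tfrac d2+1)\,q(J)\big]_{AB}. \label{clo}
\ee
Every iterated commutator is thus a polynomial in the isometries and the $\delta_A$, at most linear in the latter. For symmetric tensors of spin $s\ge1$ we obtain (see appendix A)
\be
\boxed{[\delta_A,\delta_B]=\Big(s(s+d-3)+1+\tfrac{(d-2)(d-4)}2\Big)J_{AB}-(J^3)_{[AB]},} \label{cub}
\ee
where $M_{[AB]}=\frac12(M_{AB}-M_{BA})$.

\vspace{2mm}
\nin{\sf Comment on partially massless fields}: in $d=4$ these are the maximal depth fields, and \eqref{cub} factorizes:
\be
[\delta_A,\delta_B]=-\big[(J-1)(J+s-1)(J-s-2)\big]_{AB}. \label{pm}
\ee
For $s=2$, $\frac12\delta_ch_{\mu\nu}=c^\rho(\nabla_\rho h_{\mu\nu}-\nabla_{(\mu}h_{\nu)\rho})$ is the transformation of \cite{Let}. The higher-derivative symmetry found there is thus, on $E_\Delta$, a cubic polynomial in de Sitter isometries.

\subsection{The Lie algebra on dS$_d$}

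Let $Y$ have at most $\frac d2-1$ rows, and consider solutions on the Poincar\'e patch. Let $E^0\subset E_\Delta$ be the common kernel of the $\delta_A$. It is invariant under isometries. As $\sigma^A\delta_A=\pa(\Delta)$, it is zero unless $Y$ has exactly $\frac d2-1$ rows.

In $d=4$, $E^0$ contains all pure gauge modes. Indeed $\pa(1)=0$, so \eqref{ker} and \eqref{comp} give $\delta_c\Phi=c\cdot\psi$ with $\psi$ traceless of type $(s,1)$. The gauge parameter is a scalar, and a traceless tensor built naturally from a scalar is totally symmetric. So $\psi$ vanishes on gauge modes.

\vspace{2mm}
\nin{\sf Classification}: \emph{the Lie algebra generated by the $J_{AB}$ and $\delta_A$ on $E_\Delta/E^0$ is $so(d,2)$ if $Y$ is empty or a single column of height $\frac d2-1$. In every other case it is infinite-dimensional.}

\vspace{2mm}
In particular, for the maximal depth fields with $s\ge2$ on dS$_4$, no finite set of additional generators can close the algebra linearly, even modulo gauge transformations.

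\begin{pf}
for a scalar, $\delta_c=C$ is the usual conformal transformation. For a form of degree $\frac d2-1$ we have $\delta_c={\cal L}_c-{\rm d}\iota_c=\iota_c{\rm d}$. Then $E^0$ consists of the closed forms in $E_\Delta$, and $\delta_c$ acts on field strengths as ${\cal L}_c$. Both cases give $so(d,2)$.

Every removable box has $\Delta+\kappa\ge1$, with equality only in column $1$ and row $\frac d2-1$. Hence $\pr:=\pr(\Delta)\ne0$, and any other $Y$ has a removable box with $\Delta+\kappa>1$. Fix such a box.

Let $\Theta$ have type $Y$, with $\iota_k\iota_l\Theta=0$ for all $k\neq l$. Contract slot $n$ of \eqref{D} with $c$. The first term gives $\pr\,(C-\sigma)\iota_n\Theta$. In the sum, $k=n$ gives $c\cdot\nabla\iota_n\rho_n\Theta$, and the other terms add up to $-\sigma\iota_n\rho_nT_n\Theta$. By \eqref{rho},
\be
\iota_n\delta_c\Theta=C\,\iota_n(\pr-\rho_n)\Theta. \label{iota}
\ee
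A further contraction shows that $\delta_c$ preserves the condition on $\Theta$.

Now take $c=\partial_\tau$ and the mode $\Phi$ of appendix B with $f=e^{i\omega\tau}$, $\omega=|p|\ne0$ and $T_n\epsilon=\kappa\epsilon$. Then $\Phi\in E_\Delta$ and $\delta_c\Phi=i\omega\pr\,\Phi$. The Killing vector
$$K=2x^j(\tau\partial_\tau+x^i\partial_i)-(x^2-\tau^2)\partial_j$$
has $[c,K]=2x^j\partial_\tau+2\tau\partial_j$. Thus $\Theta={\cal L}_K\Phi$ satisfies the condition above, and
$$\iota_n\Theta=2\tau\,\Phi_{i_1\dots i_{n-1}j}.$$
This is a mode of rank $n-1$ with the same $f$, and it is nonzero for some $j$. Define $O_N:=({\rm ad}\,\delta_c)^N{\cal L}_K$, so that $O_N\Phi=(\delta_c-i\omega\pr)^N\Theta$. On all these fields $\rho_n=\pr/(\Delta+\kappa)$. Repeated use of \eqref{iota} yields
$$\iota_n\delta_cO_N\Phi=i\omega\pr\Big(1-\frac1{\Delta+\kappa}\Big)\Big(\frac{-i\omega\pr}{\Delta+\kappa}\Big)^N\iota_n\Theta\ne0.$$
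So no $O_N$ vanishes on $E_\Delta/E^0$. Under the isometry $\tau\partial_\tau+x^i\partial_i$, the operator $O_N$ has weight $1-N$. These weights are distinct, so the $O_N$ are linearly independent.
\end{pf}

\subsection{Invariance of the action}

Let $Y$ have fewer than $\frac d2-1$ rows, so that $\pa(\Delta)\ne0$. Consider an action on dS$_d$,
$$I=\tfrac12\int{\bf\Phi}\cdot{\mathbb L}{\bf\Phi},\qquad{\bf\Phi}=(\Phi,\xi).$$
Here $\Phi$ is traceless with Young symmetry $Y$, the $\xi$ are auxiliary tensors of rank less than $n$, and $\mathbb L$ is natural and formally self-adjoint. We call $I$ a \emph{massive action} if ${\mathbb L}{\bf\Phi}$ and $(W_\Delta\Phi,\nabla\cdot\Phi,\xi)$ can each be obtained from the other by natural operators. For $d\ge5$, the Proca action with $m^2=\frac14(d-2)(d-4)$ and the Fierz--Pauli action with $m^2=\frac14d(d-2)$ are examples.

\vspace{2mm}
\nin{\sf Off-shell symmetry}: \emph{every massive action is invariant under a local transformation $\hat\delta_c$ which reduces to $\delta_c$ on solutions.}

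\begin{pf}
extend $\delta_c$ off shell by ${\mathbb D}_c{\bf\Phi}:=(\text{traceless part of }\delta_c\Phi,\,0)$. The proof of \eqref{lad} discards only terms containing $\nabla\cdot\Phi$ or $W_\Delta\Phi$. Keeping these terms and using the hypothesis, we get
$${\mathbb L}{\mathbb D}_c=Q_c{\mathbb L}$$
for a covariant differential operator $Q_c$ linear in $(c,\sigma)$. The adjoint equation is ${\mathbb L}Q_c^\dagger={\mathbb D}_c^\dagger{\mathbb L}$. Define
$$\hat\delta_c:=\tfrac12({\mathbb D}_c-Q_c^\dagger).$$
Then ${\mathbb L}\hat\delta_c=\frac12(Q_c-{\mathbb D}_c^\dagger){\mathbb L}=-\hat\delta_c^\dagger{\mathbb L}$, so $I$ is invariant up to a boundary term.

The adjoint equation also shows that $Q^\dagger_c$ maps solutions to solutions. By the uniqueness in section 4.1, $Q_c^\dagger=t\,\delta_c$ on shell, with $t$ independent of $c$. It remains to show that $t=-1$.

On TT fields with $\xi=0$, $\mathbb L$ acts as a polynomial in $\nabla^2$, by the comment in section 2. By hypothesis this polynomial and $W_\Delta$ divide each other, so they are proportional. Take $c=\partial_\tau$ and the modes of appendix B. On them
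$${\mathbb L}f\propto\tau^2(f''+p^2f),\qquad{\mathbb D}_cf=\pr f'.$$
Every smooth profile is in the image of $\mathbb L$, so $Q_cf=\pr\,\tau^2(\tau^{-2}f)'$. The coefficients of $Q_c$ do not depend on $x$, so we may use the pairing per unit volume \eqref{pair}. For $f_1$ of compact support and $f_2=e^{i\omega\tau}$, it gives $\langle Q_cf_1,f_2\rangle=-\langle f_1,\pr f_2'\rangle$. Since $\pr\ne0$, we conclude that $t=-1$.
\end{pf}

\section{Conclusions}

Equations \eqref{D} and \eqref{fer} give ladder operators for bosons and fermions of any Young symmetry. For bosons their algebra is \eqref{prod}--\eqref{same}. At $\Delta=\frac d2-1$ it shows that the conformal-like symmetries close polynomially. Apart from the two familiar conformal cases, the Lie algebra they generate is infinite-dimensional for all the diagrams of section 6.2. For massive actions they are Noether symmetries.

Two extensions are not treated here. One is the fermionic analogue of \eqref{prod}. The other is invariance of the action at gauge points, which is known for the partially massless graviton \cite{Let} but lies outside the hypotheses of section 6.3.

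\appendix
\section{The commutator for symmetric tensors}

Write $(M^t)_{AB}=M_{BA}$. If $M$ is a power of $J$, commuting $J_{BC}$ through $M^C{}_A$ gives
$$(JM)^t=M^t(d-J)+M-{\rm tr}\,M.$$
Starting from $J^t=-J$ and ${\rm tr}\,J^2=-2{\cal C}$, we find successively
\begin{align*}
J^2-(J^2)^t&=(d-1)J,\\
{\cal K}:=\tfrac12\big(J^3-(J^3)^t\big)&=J^3-dJ^2+\tfrac12d(d-1)J-{\cal C},\\
J^4-(J^4)^t&=(3d-1){\cal K}+\big(2{\cal C}-\tfrac12d(d-1)^2\big)J.
\end{align*}
The last line uses ${\rm tr}\,J^3=-(d-1){\cal C}$, which follows from ${\rm tr}\,{\cal K}=0$.

For spin $s$, set $w=(s-1)(s+d-2)$. Then ${\cal C}=\frac14(d-2)(d-4)-w$, and \eqref{clo} reads
$$\delta\delta=(J-\tfrac d2+1)(J-2)\big(J^2-(d-1)J-w\big)=J^4-\tfrac{3d}2J^3+b_2J^2-b_1J+b_0,$$
with
$$b_2=d-2-w+(\tfrac d2+1)(d-1),\qquad b_1=(d-1)(d-2)-(\tfrac d2+1)w.$$
Subtracting the transpose, the coefficient of $\cal K$ is $-1$. The coefficient of $J$ is
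$$2{\cal C}-\tfrac12d(d-1)^2+(d-1)b_2-2b_1=w+d-1+\tfrac12(d-2)(d-4).$$
This is \eqref{cub}. Inserting the expression for $\cal K$ at $d=4$ gives \eqref{pm}.

\section{Spatial modes in the Poincar\'e patch}

In the metric $ds^2=\tau^{-2}(-d\tau^2+dx^2)$, $\tau>0$, the vector $c=\partial_\tau$ is a CCKV with $\sigma=-1/\tau$. For $\Delta=\frac d2-1$ consider
$$\Phi_{i_1\dots i_n}=\tau^{\Delta-n}f(\tau)\,e^{ip\cdot x}\epsilon_{i_1\dots i_n},$$
with all $\tau$ components zero. The polarization $\epsilon$ has type $Y$, is traceless, and is orthogonal to $p$. Nonzero polarizations exist when the first two columns of $Y$ contain at most $d-2$ boxes. This holds if $Y$ has at most $\frac d2-1$ rows.

These fields are TT for any $f$ and satisfy $\iota_k\Phi=0$. On their orthonormal frame components, $\nabla^2$ acts as the scalar Laplacian plus $n$. In terms of the profile,
$$Cf=f',\qquad\delta_cf=\pr(\Delta)f',\qquad W_\Delta f=-\tau^2(f''+p^2f).$$
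For two modes with opposite momenta and the same real unit polarization, the spacetime pairing per unit spatial volume is
\be
\langle f_1,f_2\rangle=\int d\tau\,\tau^{-2}f_1f_2. \label{pair}
\ee

\begin{thebibliography}{99}\small
\bibitem{Hig} A. Higuchi, J. Math. Phys. 28 (1987) 1553.
\bibitem{BBB} T. Basile, X. Bekaert and N. Boulanger, \emph{Mixed-symmetry fields in de Sitter space: a group theoretical glance}, arXiv:1612.08166.
\bibitem{LSS} V. A. Letsios, M. N. Semp\'e and G. A. Silva, \emph{Spinning fields on S$^d$ and dS$_d$, UIRs and Ladder operators}, arXiv:2410.10964.
\bibitem{DW} S. Deser and A. Waldron, \emph{Conformal invariance of partially massless higher spins}, arXiv:hep-th/0408155.
\bibitem{BBG} G. Barnich, X. Bekaert and M. Grigoriev, \emph{Notes on conformal invariance of gauge fields}, J. Phys. A 48 (2015) 505402.
\bibitem{Let} V. A. Letsios, \emph{Unconventional conformal invariance of maximal depth partially massless fields on dS$_4$ and its relation to complex partially massless SUSY}, arXiv:2311.10060.
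\bibitem{CHK} V. Cardoso, T. Houri and M. Kimura, Phys. Rev. D 96 (2017) 024044.
\bibitem{Muck} W. M\"uck, Phys. Rev. D 97 (2018) 025011.
\bibitem{CSS} F. L. Cruz, M. N. Semp\'e and G. A. Silva, \emph{Ladder operators and fermionic tensor fields on maximally symmetric spaces}, arXiv:2609.12088.
\bibitem{KKS} D. Karateev, P. Kravchuk and D. Simmons-Duffin, \emph{Weight shifting operators and conformal blocks}, arXiv:1706.07813.
\bibitem{CH} M. S. Costa and T. Hansen, \emph{AdS weight shifting operators}, arXiv:1805.01492.
\bibitem{BIS} N. Boulanger, C. Iazeolla and P. Sundell, \emph{Unfolding mixed-symmetry fields in AdS and the BMV conjecture: II}, arXiv:0812.4438.
\bibitem{BOO} T. Branson, G. \'Olafsson and B. \O rsted, J. Funct. Anal. 135 (1996) 163.
\bibitem{BG} A. J. Bracken and H. S. Green, \emph{Vector operators and a polynomial identity for SO(n)}, J. Math. Phys. 12 (1971) 2099.
\bibitem{OV} A. Okounkov and A. Vershik, \emph{A new approach to representation theory of symmetric groups}, Selecta Math. 2 (1996) 581.
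\bibitem{Ker} S. V. Kerov, Funct. Anal. Appl. 27 (1993) 104.
\end{thebibliography}

\end{document}
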